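\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb}

\newcommand{\de}{\partial}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\ddt}{\frac{\partial}{\partial t}}
\newcommand{\ddbar}{\sqrt{-1}\,\partial\overline{\partial}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\tr}[2]{\mathrm{tr}_{#1}{#2}}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\Tmax}{T_{\mathrm{max}}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Existence time of the Chern-Ricci flow]{On the maximal existence time of the Chern-Ricci flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Tosatti and Weinkove which determines the maximal existence time of the Chern-Ricci flow on a compact complex manifold. The torsion is absorbed by one application of the Cauchy-Schwarz inequality, and a single maximum principle argument then bounds the metric from above and below. We use neither covariant differentiation nor the Evans-Krylov theory.
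\end{abstract}

\maketitle

\section{Introduction}

Let $g_0$ be a Hermitian metric on a compact complex manifold $M$ of dimension $n$, and write $\omega_0=\sqrt{-1}(g_0)_{i\ov j}\,dz_i\wedge d\ov z_j$. The \emph{Chern-Ricci flow} starting at $\omega_0$ is the equation
\begin{equation}\label{crf}
\ddt\omega=-\Ric(\omega),\quad \omega|_{t=0}=\omega_0,\qquad\textrm{where }\ \Ric(\omega)=-\ddbar\log\det g.
\end{equation}
It was studied by Gill \cite{G} when the first Bott-Chern class of $M$ vanishes, and by Tosatti-Weinkove \cite{TW} in general. For a survey, see \cite{TW2}.

Put $\alpha_t=\omega_0-t\,\Ric(\omega_0)$. A solution of \eqref{crf} differs from $\alpha_t$ by $\ddbar$ of a function, so it cannot survive past
\begin{equation}\label{T}
T=\sup\{t\ge0\ |\ \alpha_t+\ddbar\psi>0\textrm{ for some }\psi\in C^\infty(M)\}\in(0,\infty].
\end{equation}
The purpose of this note is to give a simpler proof that there is no other obstruction \cite[Theorem 1.2]{TW}:

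\begin{theorem}[Tosatti-Weinkove]\label{main}
For every Hermitian metric $\omega_0$ on $M$, the flow \eqref{crf} has a unique maximal smooth solution, and its interval of existence is $[0,T)$.
\end{theorem}

For K\"ahler $\omega_0$ this is due to Tian-Zhang \cite{TZ}, following Cao \cite{Ca} and Tsuji \cite{Ts}. The proof in \cite{TW} bounds a potential $\vp$, then $\dot\vp$ from each side, and then $\tr{g_0}{g}$. The last step rests on a long covariant calculation in the manner of Cherrier \cite{Ch}, which leaves a term pairing the torsion with the gradient of $\tr{g_0}{g}$. This term is controlled by adding a function $1/(\vp+C)$ to the test function, as in Phong-Sturm \cite{PS}, and separating two cases. The same term and a similar remedy appear in the later work of Lee-Tam \cite{LT} and Smith \cite{Sm}. Finally, the higher order estimates are quoted from Gill's adaptation of the Evans-Krylov method \cite{G}. They can also be obtained from the Calabi estimate of Sherman-Weinkove \cite{ShW} (see also Gallo-Vezzoni \cite{GV}), by a second covariant calculation using the Bianchi identities with torsion.

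Our argument differs in three ways.

\begin{enumerate}
\item We replace $\log\tr{g_0}{g}$ by $\log(1+|\xi|^2_g/|\xi|^2_{g_0})$, for $\xi$ a tangent vector. The added $1$ makes room for the torsion in the Cauchy-Schwarz inequality, and the gradient term never appears. The resulting inequality (Proposition \ref{prop:length}) takes a few lines to prove, in arbitrary coordinates.

\item We maximize the single function
$$Q=(n+1)\log\bigg(1+\frac{|\xi|_g^2}{|\xi|^2_{g_0}}\bigg)-\log\frac{\omega^n}{\omega_0^n}-A\vp.$$
An upper bound for $Q$ bounds $g$ from both sides, so no preliminary estimate of $\dot\vp$ is needed.

\item We compute the evolution of Calabi's third order quantity in coordinates in which the first derivatives of the \emph{evolving} metric are bounded at the point in question. Apart from one negative square, each term is then estimated by its size alone, and there are no cancellations to check (Proposition \ref{prop:calabi}).
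\end{enumerate}

Both propositions come from one formula, \eqref{key} below. Besides the maximum principle, we use only short time existence for a scalar parabolic equation and the linear Schauder estimates. No estimate from \cite{G, ShW, TW} is assumed.

Much of the framework is inherited. The reduction to a scalar equation, the reference metrics and the bound for $\vp$ are those of \cite{TZ,TW}. Test functions of the form $\log(\cdots)-A\vp$ go back to Aubin \cite{Au} and Yau \cite{Y}, and it is standard to use the largest eigenvalue in place of the trace (see e.g. \cite{Bl}). The volume ratio is included in a test function in \cite{LT}, and its logarithm is played off against $\tr{g}{g_0}$ in \cite[Section 5]{TW}. The third order quantity is that of Calabi \cite{C} and Yau \cite{Y}, in the form given by Phong-Sesum-Sturm \cite{PSS}. The inequalities of Proposition \ref{prop:calabi} are in \cite{ShW}, where they are combined in a similar way; only their derivation is different here. The coordinates used for this are well known (cf. \cite{StT}). We have not found in the literature the treatment of the torsion in (1).

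\section{Preliminaries}\label{section:prelim}

Cover $M$ by finitely many coordinate balls, each relatively compact in a larger chart, so that the concentric balls of half the radius still cover. We call these the \emph{reference charts}. In any holomorphic coordinates, $D$ stands for the derivatives $\de_i$ and $\de_{\ov i}$, applied to the components of a tensor. A norm without a subscript is the Euclidean norm of the components. The letters $C,c$ denote positive constants, not necessarily the same at each occurrence.

Let $g=g(t)$ solve \eqref{crf}, and define
$$L=\ddt-g^{\ov ji}\de_i\de_{\ov j},\qquad \tau=\tr{g}{g_0}.$$
The operator $L$ is real. It will only be applied to functions, including the components of a tensor in a chart. We have
\begin{equation}\label{rules}
\begin{split}
L(ab)&=a\,Lb+b\,La-g^{\ov ji}(\de_ia\,\de_{\ov j}b+\de_ib\,\de_{\ov j}a),\\
L\log a&=\frac{La}{a}+\frac{|\de a|_g^2}{a^2}\qquad(a>0).
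\end{split}
\end{equation}
In a reference chart $|g^{\ov ji}|\le C\tau$, with $C$ depending only on $g_0$. Since $\Ric(\omega)$ is closed, the tensor $\de\omega$, with components
\begin{equation}\label{theta}
\theta_{ik\ov\ell}=\de_ig_{k\ov\ell}-\de_kg_{i\ov\ell},
\end{equation}
\emph{does not depend on $t$}.

\begin{lemma}\label{lemma:key}
In any holomorphic coordinates, $L\log\det g=0$ and
\begin{equation}\label{key}
Lg_{k\ov\ell}=-g^{\ov jp}g^{\ov qi}\,\de_kg_{i\ov j}\,\de_{\ov\ell}g_{p\ov q}
+g^{\ov ji}\big(\de_{\ov\ell}\theta_{ki\ov j}+\de_i\ov{\theta_{\ell j\ov k}}\big).
\end{equation}
\end{lemma}

\begin{proof}
The flow reads
$$\ddt g_{k\ov\ell}=\de_k\de_{\ov\ell}\log\det g=g^{\ov ji}\de_k\de_{\ov\ell}g_{i\ov j}-g^{\ov jp}g^{\ov qi}\,\de_kg_{i\ov j}\,\de_{\ov\ell}g_{p\ov q}.$$
Contracting the first equality with $g^{\ov\ell k}$ gives $L\log\det g=0$. For \eqref{key}, use the second equality and
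$\de_k\de_{\ov\ell}g_{i\ov j}-\de_i\de_{\ov j}g_{k\ov\ell}=\de_{\ov\ell}\theta_{ki\ov j}+\de_i\ov{\theta_{\ell j\ov k}}$.
\end{proof}

We now state the two facts that we take from the theory of parabolic equations.

\medskip\noindent
\emph{Short time existence} (see e.g. \cite[Section 2]{TW2}). Given a time $t_0$ and a smooth function $\Theta_0$ with $\alpha_{t_0}+\ddbar\Theta_0>0$, the strictly parabolic scalar equation
\begin{equation}\label{ma}
\ddt\Theta=\log\frac{(\alpha_t+\ddbar\Theta)^n}{\omega_0^n},\qquad \alpha_t+\ddbar\Theta>0,
\end{equation}
has a unique smooth solution with $\Theta(t_0)=\Theta_0$ on some interval $[t_0,t_0+\delta)$.

\medskip\noindent
\emph{Interior Schauder estimates} \cite[Chapter 8]{K}. Let $P=B\times(t_0,t_2]$ and $P'=B'\times(t_1,t_2]$, where $B'\Subset B$ are balls and $t_0<t_1$. Write $\|f\|_{m,P}$ for the sum of the parabolic H\"older norms $C^{1/2,1/4}(P)$ of $f,Df,\dots,D^mf$. Then for smooth $f$,
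\begin{equation}\label{schauder}
\|f\|_{m+2,P'}\le C\Big(\sup_P|f|+\|Lf\|_{m,P}\Big),
\end{equation}
where $C$ depends only on $m$, $B$, $B'$, $t_1-t_0$, a positive lower bound for $(g_{i\ov j})$ on $P$ and an upper bound for $\|g\|_{m,P}$.

\section{Evolution of the metric and of its first derivatives}

This section contains the two pointwise inequalities on which the proof rests. The first holds for every solution of \eqref{crf}.

\begin{proposition}\label{prop:length}
Let $\xi=\xi^k\de_k$ be a nonzero vector field with constant coefficients in a reference chart. Then
$$L\log\bigg(1+\frac{|\xi|_g^2}{|\xi|_{g_0}^2}\bigg)\le C\tau,$$
for a constant $C$ depending only on $g_0$ and the reference charts.
\end{proposition}

\begin{proof}
Scale $\xi$ to have Euclidean length one. Then $|\xi|^2_{g_0}$ is bounded from below and has bounded derivatives, so $|L\log|\xi|^2_{g_0}|\le C\tau$. It therefore suffices to prove $L\log u\le C\tau$ for
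$$u=|\xi|_g^2+|\xi|_{g_0}^2.$$
Put $B_{i\ov j}=\xi^k\de_kg_{i\ov j}$. Contracting \eqref{key} with $\xi^k\ov{\xi^\ell}$ gives
\begin{equation}\label{Lu}
Lu\le-|B|_g^2+C\tau.
\end{equation}
By \eqref{theta} we have $\de_iu=B_{i\ov\ell}\,\ov{\xi^\ell}+b_i$, where $b_i=\theta_{ik\ov\ell}\,\xi^k\ov{\xi^\ell}+\de_i|\xi|^2_{g_0}$ is bounded. Hence $|b|_g\le C\tau^{1/2}|\xi|_{g_0}$, and by the Cauchy-Schwarz inequality,
\begin{equation}\label{cs}
|\de u|_g^2\le\big(|B|_g\,|\xi|_g+C\tau^{1/2}\,|\xi|_{g_0}\big)^2\le\big(|B|_g^2+C^2\tau\big)\,u.
\end{equation}
When we insert \eqref{Lu} and \eqref{cs} into \eqref{rules}, the terms $|B|^2_g$ cancel, leaving $L\log u\le C\tau/u\le C\tau$.
\end{proof}

For the second inequality, let $\Gamma^p_{ik}=g^{\ov qp}\de_ig_{k\ov q}$, and let $\Gamma_0$ be the same expression for $g_0$. Recall that $\Psi=\Gamma-\Gamma_0$ is a tensor. So is $R_0$, with components $-\de_{\ov j}(\Gamma_0)^p_{ik}$ (the Chern curvature of $g_0$). Define
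$$S=|\Psi|^2_g=g^{\ov ji}g^{\ov\ell k}g_{p\ov q}\,\Psi^p_{ik}\ov{\Psi^q_{j\ell}},\qquad v=\tr{g_0}{g}.$$

\begin{proposition}\label{prop:calabi}
Assume that $K^{-1}g_0\le g\le Kg_0$. Then at every point where $S\ge1$,
$$|\de v|_g^2\le CS,\qquad Lv\le-cS+C,\qquad LS\le CS^{3/2},$$
for constants $C,c$ depending only on $K$, $g_0$ and the reference charts.
\end{proposition}

\begin{proof}
Write $s=S^{1/2}$. In a reference chart,
\begin{equation}\label{compare}
|Dg|\le C(1+s),\qquad s\le C(1+|Dg|),
\end{equation}
which gives the first inequality. Contracting \eqref{key} with $g_0^{\ov\ell k}$ and using \eqref{rules}, we get $Lv\le-c|Dg|^2+C|Dg|+C$, which gives the second.

For the third, fix a point $(x,t)$ where $s\ge1$, and translate a reference chart $z$ so that $x$ is the origin. Define new holomorphic coordinates $w$ near $x$, independent of time, by
$$z_p=w_p-\tfrac12a^p_{ik}w_iw_k,\qquad a^p_{ik}=\tfrac12(\Gamma^p_{ik}+\Gamma^p_{ki})(x,t)=O(s).$$
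The Jacobian matrix $J=(\delta^p_k-a^p_{ik}w_i)$ is the identity at $x$, so the components of a tensor at $x$ do not change. In particular $g$ and $g^{-1}$ are $O(1)$ there, and $\Psi=O(s)$. The first derivatives of $g$ at $(x,t)$ become
$$\de_ig_{k\ov\ell}-a^p_{ik}g_{p\ov\ell}=\de_ig_{k\ov\ell}-\tfrac12(\de_ig_{k\ov\ell}+\de_kg_{i\ov\ell})=\tfrac12\theta_{ik\ov\ell}.$$
From now on we use the coordinates $w$, and all estimates are at $(x,t)$. We have just shown that
\begin{equation}\label{small}
Dg=O(1).
\end{equation}

The components of a fixed tensor are sums of products of fixed smooth functions of $z$ with entries of $J$, $J^{-1}$ and their conjugates. Each derivative of such a product costs at most a factor $O(s)$, so its derivatives of order $m\le2$ are $O(s^m)$. Apply this to $\theta$, $g_0$ and $R_0$. Since $\Gamma_0=g_0^{-1}\de g_0$, and $L\Gamma_0$ is a contraction of $\de R_0$ with $g^{-1}$, we obtain
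\begin{equation}\label{background}
D\theta=O(s),\quad D^2\theta=O(s^2),\quad D\Gamma_0=O(s^2),\quad L\Gamma_0=O(s).
\end{equation}
Put $N=|D\Psi|+s^2$. Differentiating $\de_ig_{k\ov\ell}=\Gamma^p_{ik}g_{p\ov\ell}$, where $\Gamma=O(1)$ and $D\Gamma=D\Psi+D\Gamma_0$, we see that
\begin{equation}\label{second}
D^2g=O(N).
\end{equation}

Now we use \eqref{key} in the coordinates $w$. By \eqref{small} and \eqref{background} it gives $Lg=O(s)$, and then $L(g^{-1})=O(s)$ by \eqref{rules}. Next,
$$L(\de_mg_{k\ov\ell})=\de_m(Lg_{k\ov\ell})+(\de_mg^{\ov ji})\,\de_i\de_{\ov j}g_{k\ov\ell}.$$
By \eqref{key}, each term on the right is, up to factors of $g^{-1}$, of one of the types
$$Dg\cdot Dg\cdot Dg,\qquad Dg\cdot D^2g,\qquad Dg\cdot D\theta,\qquad D^2\theta.$$
All of these are $O(N)$ by \eqref{small}--\eqref{second}. Applying \eqref{rules} to $\Gamma=g^{-1}\de g$ gives $L\Gamma=O(N)$, and hence
$$L\Psi=O(N).$$
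Finally, $S$ is a Hermitian form in $\Psi$ whose coefficients $H=g^{\ov ji}g^{\ov\ell k}g_{p\ov q}$ satisfy $DH=O(1)$ and $LH=O(s)$. So by \eqref{rules} once more,
\begin{align*}
LS&\le-c|D\Psi|^2+C\big(|L\Psi|\,|\Psi|+|DH|\,|D\Psi|\,|\Psi|+|LH|\,|\Psi|^2\big)\\
&\le-c|D\Psi|^2+Cs|D\Psi|+Cs^3\le Cs^3.\qedhere
\end{align*}
\end{proof}

\section{Maximal existence time}

We can now prove the theorem.

\begin{proof}[Proof of Theorem \ref{main}]
If $\Theta$ solves \eqref{ma} with $\Theta(0)=0$, then $\omega=\alpha_t+\ddbar\Theta$ solves \eqref{crf}. Conversely, every solution of \eqref{crf} arises in this way, from $\Theta=\int_0^t\log(\omega^n/\omega_0^n)\,dt$. Hence \eqref{crf} has a unique maximal solution, on an interval $[0,\Tmax)$ with $0<\Tmax\le T$.

Suppose that $\Tmax<T$. By \eqref{T} there are a finite $T_0>\Tmax$ and a smooth function $\psi$ with $\alpha_{T_0}+\ddbar\psi>0$. For $t\in[0,T_0]$, the form
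$$\hat\omega_t=\alpha_t+\frac t{T_0}\ddbar\psi$$
is a convex combination of this metric and $\omega_0$. Thus $c_0\omega_0\le\hat\omega_t\le c_0^{-1}\omega_0$ for some $c_0>0$. The function $\vp=\Theta-t\psi/T_0$ satisfies
\begin{equation}\label{phi}
\omega=\hat\omega_t+\ddbar\vp,\qquad\dot\vp=\log\frac{\omega^n}{\omega_0^n}-\frac\psi{T_0},\qquad\vp|_{t=0}=0.
\end{equation}

\begin{lemma}\label{lemma:est}
There are constants $C$ and $C_m$ such that for all $t\in[0,\Tmax)$,
\begin{enumerate}
\item[(i)] $|\vp|\le C$.
\item[(ii)] $C^{-1}\omega_0\le\omega\le C\omega_0$.
\item[(iii)] $|Dg|\le C$ in the reference charts.
\item[(iv)] $\|\vp\|_{C^m(M)}\le C_m$ for every $m\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Maxima are taken over $t\in[0,t_1]$ for an arbitrary $t_1<\Tmax$, and no constant will depend on $t_1$.

\medskip
(i) At a spatial maximum of $\vp$ we have $\omega\le\hat\omega_t$, so $\dot\vp\le C$ by \eqref{phi}. Hence $\vp-(C+1)t$ attains its maximum at $t=0$, and $\vp\le(C+1)T_0$. At a spatial minimum $\omega\ge\hat\omega_t$, and the lower bound follows in the same way.

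\medskip
(ii) Let $\lambda_1\le\dots\le\lambda_n$ be the eigenvalues of $g$ with respect to $g_0$. On the projectivized tangent bundle of $M$, which is compact, consider
$$Q=(n+1)\log\bigg(1+\frac{|\xi|_g^2}{|\xi|^2_{g_0}}\bigg)-\log\frac{\omega^n}{\omega_0^n}-A\vp,$$
with $A$ to be chosen. We claim that $Q\le C$. At $t=0$ we have $Q=(n+1)\log2$, so suppose that the maximum is attained at $(x,[\xi],t)$ with $t>0$. Extend $\xi$ with constant coefficients in a reference chart around $x$. Then $Q$ becomes a function on this chart, with $LQ\ge0$ at $(x,t)$. By Lemma \ref{lemma:key} and \eqref{phi},
\begin{align*}
L\log\frac{\omega^n}{\omega_0^n}&=-\tr{\omega}{\Ric(\omega_0)}\ge-C\tau,\\
L\vp&=\dot\vp-n+\tr{\omega}{\hat\omega_t}\ge\log\frac{\omega^n}{\omega_0^n}+c_0\tau-C.
\end{align*}
Together with Proposition \ref{prop:length}, this gives at $(x,t)$
$$0\le LQ\le(C'-Ac_0)\tau-A\log\frac{\omega^n}{\omega_0^n}+CA,$$
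with $C'$ independent of $A$. Fix $A=(C'+1)/c_0$. The inequality becomes
$$\sum_{i=1}^n\Big(\frac1{\lambda_i}+A\log\lambda_i\Big)\le C.$$
The function $1/\lambda+A\log\lambda$ is bounded from below on $(0,\infty)$ and tends to $+\infty$ at both ends. Hence $C^{-1}\le\lambda_i\le C$ at $(x,t)$ for all $i$, and the claim follows from (i).

Now at an arbitrary point take $\xi$ to be an eigenvector for $\lambda_n$. From $Q\le C$ and (i),
$$(1+\lambda_n)^{n+1}\le C\lambda_1\cdots\lambda_n\le C\lambda_1(1+\lambda_n)^{n-1}.$$
Thus $(1+\lambda_n)^2\le C\lambda_1\le C\lambda_n$, which bounds $\lambda_n$ from above and $\lambda_1$ from below.

\medskip
(iii) By (ii), $v$ is bounded and Proposition \ref{prop:calabi} applies. In view of \eqref{compare}, it is enough to bound $S$ at a maximum point of $Se^{\ve v}$, for some fixed $\ve>0$. We may assume that $S>1$ at this point, and then $t>0$ because $S$ vanishes initially. Since $\de\log S=-\ve\,\de v$ there,
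$$0\le L(\log S+\ve v)=\frac{LS}S+\ve^2|\de v|_g^2+\ve Lv\le CS^{1/2}+(C\ve^2-c\ve)S+C\ve.$$
Choosing $\ve=c/(2C)$ bounds $S$.

\medskip
(iv) This is the usual bootstrap, for which we first need H\"older continuity in time. By (ii) and (iii), $D\log\det g$ is bounded. So $D\vp$ is bounded by \eqref{phi}, and by \eqref{crf},
$$g_{k\ov\ell}(t)-g_{k\ov\ell}(t')=\de_kh_{\ov\ell},\qquad\textrm{with }\ |h_{\ov\ell}|\le C|t-t'|.$$
Convolve with a mollifier of small radius $r$. The left side changes by at most $Cr$, by (iii), and the right side becomes $O(|t-t'|/r)$. Taking $r=|t-t'|^{1/2}$ gives $|g(t)-g(t')|\le C|t-t'|^{1/2}$. Hence $g$ is bounded in $C^{1/2,1/4}$.

Differentiating \eqref{phi} in a reference chart, we get
$$L(D\vp)=g^{\ov ji}D(\hat g_t)_{i\ov j}-D\big(\log\det g_0+\psi/T_0\big).$$
Suppose that $g$ is bounded in the norm $\|\cdot\|_m$ on $M\times[\delta,\Tmax)$ for every $\delta>0$, as we have shown for $m=0$. Then so is the right side. Applying \eqref{schauder} in each reference chart, with $B'$ the ball of half the radius, bounds $D\vp$ in $\|\cdot\|_{m+2}$, and hence $g$ in $\|\cdot\|_{m+1}$, on the same sets. Since $\vp$ is smooth up to $t=0$, (iv) follows by induction.
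\end{proof}

By (ii), (iv) and \eqref{phi}, all derivatives of $\vp$ in space and time are bounded. Therefore $\Theta$ extends smoothly to $M\times[0,\Tmax]$, and $\omega(\Tmax)>0$ by (ii). Short time existence from $t_0=\Tmax$ continues the solution of \eqref{ma} further. The continuation is smooth across $\Tmax$, because \eqref{ma} expresses time derivatives in terms of spatial ones. This contradicts maximality, and so $\Tmax=T$.
\end{proof}

\end{document}
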